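\documentclass{article}
\title{Constructing Lagrangian foliations\\ with spheres of nonzero area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{parskip}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We show that a nonsingular real polarisation does not force a closed
symplectic manifold to be symplectically aspherical. In every even
dimension from 16 onwards, we construct a closed symplectic manifold
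with a smooth Lagrangian foliation which has the following two features:
\begin{itemize}
\item The symplectic form has nonzero integral over an embedded 2-sphere.
\item An open set is filled by torus leaves whose fundamental groups do
  not inject. Thus the analogue of Novikov's theorem fails for
  Lagrangian foliations.
\end{itemize}
\end{abstract}

\section{Introduction}

Geometric quantisation begins with the choice of a polarisation, and a
real polarisation is a foliation by Lagrangian submanifolds. Since
Weinstein \cite{Weinstein}, the local theory of these foliations has been
well understood. Much less is known about which closed symplectic
manifolds $(M,\omega)$ carry one. The tangent bundle must be the
complexification of a real bundle, so $2c_1(M)=0$. But it is not known
whether a closed simply connected example exists, or even whether the K3
surface is one. See \cite{HKbook} for the general theory and the
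four-dimensional picture.

The closed examples that we have found in the literature are all
aspherical. They include Lagrangian torus bundles over complete integral
affine manifolds \cite{Duistermaat}, and foliations of flat manifolds and
nilmanifolds \cite{HK,Hamilton}. This leaves two basic questions about an
arbitrary Lagrangian foliation of a closed manifold:
\begin{itemize}
\item Must $\omega$ vanish on $\pi_2(M)$? By the Hurewicz theorem, a
  positive answer would exclude all simply connected manifolds at once.
\item Must the fundamental group of a compact leaf inject into
  $\pi_1(M)$? This would be an analogue of Novikov's theorem
  \cite{Novikov} for taut foliations of 3-manifolds.
\end{itemize}
For a Lagrangian torus bundle, both properties hold if the base has
vanishing $\pi_2$. This is the hypothesis which excludes bubbling in
Abouzaid's family Floer theory \cite{Abouzaid}. We show that the answer to
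both questions is no.

\begin{thm}\label{thm:main}
For every $n\geq 8$ there is a closed connected symplectic $2n$-manifold
$(M,\omega)$ with a smooth nonsingular Lagrangian foliation such that:
\begin{enumerate}
\item[(a)] $M$ contains an embedded 2-sphere $S$ with $\int_S\omega\neq 0$;
\item[(b)] a nonempty open subset of $M$ is a union of torus leaves $L$ for
  which $\pi_1(L)\to\pi_1(M)$ is not injective.
\end{enumerate}
\end{thm}

As far as we know, these are the first closed examples with either
property. Their fundamental groups are infinite, so we do not settle the
simply connected problem. The theorem does show that it cannot be settled
by proving symplectic asphericity in general.

The construction has two steps. A surface $\Sigma$ of high genus has no
line field, but a suitable flat $T^4$-bundle $E\to\Sigma$ has a Lagrangian
foliation. We build one whose leaves over each pair of pants spiral
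towards the boundary, so that there are circle-valued functions which are
constant on leaves. We then use such functions to cut out a symplectic
submanifold $M\subset E\times E\times E$ which inherits a foliation. The
sphere is an octahedron, made from one arc in each factor.

Both steps draw on earlier ideas. The bundle $E$ is Kuga's family of
abelian surfaces over a Shimura curve \cite{Kuga}, with a different
symplectic form. Symplectic flat torus bundles over hyperbolic surfaces
were recently used by Wu \cite{Wu} to control the first Chern class of an
aspherical manifold. The spiralling is a form of Reeb's turbulisation, and
we organise it with Thurston's spun triangulations \cite{Thurston}. Cutting
a product along a level set of a sum of functions is the method of
Stallings \cite{Stallings} and Bestvina--Brady \cite{BB}. Dimca, Papadima
and Suciu \cite{DPS} applied it to products of Riemann surfaces. Giving
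area to a Lagrangian class by perturbing the form is a device of Gompf
\cite{Gompf}. Our task is to carry a nonsingular foliation through all of
these operations.

The closest earlier results on Lagrangian foliations point towards
rigidity. Hamilton and Kotschick \cite{HK} proved that a K\"ahler metric
with a parallel Lagrangian foliation is flat. Podest\`a \cite{Podesta}
reached the same conclusion on compact manifolds when the foliation is
Riemannian with minimal leaves. For a different class, the strong
symplectic foliations of codimension one, Venugopalan \cite{Venugopalan}
showed that Novikov's theorem does not extend to higher dimensions.

\subsection{Outline}

\begin{itemize}
\item In Section \ref{sct:setup}, we describe two operations on Lagrangian
  foliations, introduce the bundle $E$, and fix notation for hyperbolic
  pairs of pants.
\item In Section \ref{sct:bundle}, we construct a Lagrangian foliation of
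  $E$ and find Lagrangian submanifolds transverse to it.
\item In Section \ref{sct:example}, we construct $M$ and prove Theorem
  \ref{thm:main}.
\end{itemize}

\section{Definitions and setup}\label{sct:setup}

\subsection{Lagrangian foliations}

\begin{Definition}
A {\em Lagrangian foliation} of $(X,\omega)$ is a smooth involutive
Lagrangian subbundle $F\subset TX$. A Lagrangian submanifold $Q$ is
{\em transverse} to $F$ if $TQ\cap F=0$ at each of its points.
\end{Definition}

We use the following theorem of Weinstein \cite[Section 7]{Weinstein}. If a
closed Lagrangian submanifold $Q$ is transverse to $F$, then a
neighbourhood of $Q$ is symplectomorphic to a neighbourhood of the
zero-section in $T^*Q$, by a map which is the identity on $Q$ and takes $F$
to the tangent spaces of the cotangent fibres.

We call a function {\em flat} along a hypersurface if it tends to zero
there together with all of its derivatives.

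\begin{lem}[Turbulisation]\label{lma:turb}
Let $Q$ be an embedded Lagrangian torus transverse to $F$. We can modify
$F$ in an arbitrarily small neighbourhood of $Q$ so that a smaller
neighbourhood is a union of torus leaves isotopic to $Q$.
\end{lem}
\begin{proof}
By Weinstein's theorem we can work in
$\{(q,p)\in T^n\times\RR^n:|p|<2r\}$, with leaves $q=\mathrm{const}$.
Choose a smooth function $\varphi$ on $(r,2r)$ which vanishes near $2r$ and
satisfies $\varphi(\rho)=e^{1/(\rho-r)}$ near $r$. Put
$\Psi(p)=\varphi(|p|)$, and foliate $\{|p|>r\}$ by the Lagrangian graphs
$q=\nabla\Psi(p)+\mathrm{const}$.

Near $|p|=r$ the Hessian of $\Psi$ is invertible. Its inverse $N$ has
eigenvalue $1/\varphi''$ in the radial direction and $|p|/\varphi'$ in the
orthogonal directions, so $N$ is flat along $|p|=r$. The tangent spaces of
the graphs are $\{(\xi,N\xi):\xi\in\RR^n\}$. They therefore extend smoothly
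over $\{|p|\leq r\}$ by the tangent spaces of the tori $p=\mathrm{const}$.
\end{proof}

\begin{lem}[Slicing]\label{lma:slice}
Let $F$ be a Lagrangian foliation of $(X,\omega)$, and let $G,H$ be smooth
circle-valued functions on $X$ with $dH|_F=0$. Suppose that the Poisson
bracket $\{G,H\}$ is nowhere zero on a common level set $M$ of $G$ and $H$.
Then $M$ is a symplectic submanifold of codimension 2, and $F\cap TM$ is a
Lagrangian foliation of $M$.
\end{lem}
\begin{proof}
Along $M$, the Hamiltonian vector fields $X_G$ and $X_H$ span a symplectic
plane, whose symplectic complement is $\ker dG\cap\ker dH$. This proves
the first claim. Since $F$ is Lagrangian and $dH|_F=0$, we have $X_H\in F$.
Since $dG(X_H)\neq 0$, the bundle $F\cap TM=F\cap\ker dG$ has corank one in
$F|_M$. So it has half the rank of $TM$, and it is isotropic and involutive
because $F$ is.
\end{proof}

\subsection{The Kuga bundle}

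Let $W=\RR^2$, with the symplectic form $\det$. We identify the space
$\PP(W)$ of lines in $W$ with the boundary of the hyperbolic plane $\HH$.
Under this identification, the attracting fixed point of a hyperbolic
element of $SL(2,\RR)$ is its expanding eigenline.

Let $V$ be the space of real $2\times 2$ matrices, on which $SL(2,\RR)$
acts by left multiplication. Taking columns gives an invariant splitting
$V=W_0\oplus W_1$ into two copies of $W$, and an invariant symplectic form
$\Omega=\det\oplus\det$. For lines $k,k'\in\PP(W)$, we write $k\oplus k'$
for the corresponding Lagrangian subspace of $V$. Put
\[J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  K=\begin{pmatrix}\sqrt3&0\\0&-\sqrt3\end{pmatrix},\qquad
  \Lambda=\ZZ\langle I,J,K,JK\rangle\subset V.\]
The lattice $\Lambda$ is an order in the quaternion algebra $(-1,3)_\QQ$.
This is a division algebra, since $x^2+y^2=3z^2$ has no nonzero rational
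solution. Hence $\Lambda\cap SL(2,\RR)$ is discrete and cocompact in
$SL(2,\RR)$ \cite[Chapter 5]{Katok}. Fix a torsion-free subgroup $\Gamma$
of finite index such that the closed surface $\Sigma=\HH/\Gamma$ has genus
at least 4.

\begin{Definition}
The {\em Kuga bundle} is the flat torus bundle
\[E=(\HH\times V/\Lambda)/\Gamma\to\Sigma.\]
An area form $\sigma$ on $\Sigma$, inducing either orientation, determines
a symplectic form $\sigma+\Omega$ on $E$.
\end{Definition}

All our foliations of $E$ will be {\em invariant} under local translations
of the fibres. We describe such a foliation on the universal cover of the
base, as an equivariant subbundle of $T\HH\oplus V$.

\begin{Remark}\label{rmk:rational}
We have $\Omega(x,y)=\operatorname{tr}(xJ\operatorname{adj}(y))$, so
$\Omega$ takes integer values on $\Lambda$. Consequently the Lagrangian
subspaces which are rational with respect to $\Lambda$ are dense among all
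Lagrangian subspaces of $V$.
\end{Remark}

\subsection{Pairs of pants}\label{sct:pants}

Cut $\Sigma$ into pairs of pants along closed geodesics, and give each of
these geodesics an arbitrary orientation. Let $P$ be one of the pairs of
pants and $\tilde P\subset\HH$ a lift. Each boundary line $q$ of $\tilde P$
has a backward endpoint $v_q$ and a forward endpoint $a_q$. The {\em gap}
$I_q\subset\PP(W)$ is the open interval between them on the far side of $q$
from $\tilde P$. Let $A_q\in\Gamma$ be the generator of the stabiliser of
$q$ which has attracting fixed point $a_q$.

The interior of $P$ is a union of two ideal triangles, each with one
corner spiralling into each boundary component, whose lifts have their
vertices at the points $v_q$ \cite[Section 3.9]{Thurston}. Each edge is
shared by the two triangles. As a compact surface, $P$ is correspondingly
a union of two hexagons, one for each triangle, and three rectangles, one
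for each edge. The sides of a lifted hexagon or rectangle which lie on
$\partial\tilde P$ correspond to the vertices of its triangle or edge: the
side on $q$ corresponds to $v_q$.

Choose one {\em distinguished} boundary component of $P$, and let $p$ be a
lift of it. There is a projective coordinate on $\PP(W)$ in which
$v_p=\infty$ and the triangles with this vertex are
\[\Delta_j=(\infty,w_j,w_{j+1}),\qquad w_j<w_{j+1},\qquad
  w_{j+2}=A_pw_j,\qquad \lim_{j\to+\infty}w_j=a_p.\]
Every lifted triangle is a $\pi_1(P)$-translate of some $\Delta_j$, and the
parity of $j$ distinguishes the two triangles of $P$. We write $D_j$ for
the hexagon of $\Delta_j$ and $R_j$ for the rectangle of the edge
$(\infty,w_j)$. Moving forward along $p$, we meet
$\dots,R_j,D_j,R_{j+1},D_{j+1},\dots$ in this order.

\section{A foliation of the Kuga bundle}\label{sct:bundle}

\subsection{A model over a pair of pants}

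\begin{Proposition}\label{prp:pants}
There are an area form $\sigma$ on $P$, an invariant Lagrangian foliation
$F$ of $E|_P$, and continuous equivariant maps
$k_0,k_1\colon\partial\tilde P\to\PP(W)$ with the following properties.
\begin{enumerate}
\item[(a)] At $z\in\partial\tilde P$, the subspace $F$ is transverse to
  $T_z\partial\tilde P\oplus l\oplus l$ if and only if
  $l\notin\{k_0(z),k_1(z)\}$.
\item[(b)] If $z$ lies on the boundary line $q$, then
  $k_i(z)\notin\overline{I_q}$.
\item[(c)] If $z\in p\cap(R_j\cup D_j)$, then $k_i(z)\in(w_j,a_p)$.
\item[(d)] Each rectangle has a middle portion with coordinates $(x,t)$,
  meeting $\partial\tilde P$ along $x=\pm1$, on which
  $F=\RR\partial_x\oplus k_0(t)\oplus k_1(t)$.
\end{enumerate}
The orientation of $\Sigma$ determined by $\sigma$ depends neither on $P$
nor on any of the choices.
\end{Proposition}
\begin{proof}
The limit set of $\pi_1(P)$ is a Cantor set which meets each interval
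$(w_j,w_{j+1})$. So we can choose $m_j\in(w_j,w_{j+1})$ outside the closure
of every gap, with $m_{j+2}=A_pm_j$. We make all the choices below
$\pi_1(P)$-equivariantly.

{\bf Hexagons.} Read the indices of $W_0,W_1$ modulo 2. In $W_j$, choose
linear coordinates in which the line $m_{j+1}$ is horizontal and the line
$m_j$ is vertical. The pair $\{m_j,m_{j+1}\}$ separates $w_j$ from
$w_{j+1}$ in $\PP(W)$, so one of $w_j,w_{j+1}$ has positive slope and the
other has negative slope. Consider the following region of $W_j$.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (-3,-1) -- (3,-1) -- (3,0) -- (1.5,0)
  arc[start angle=270,end angle=180,radius=1] -- (0.5,2) -- (-0.5,2)
  -- (-0.5,1) arc[start angle=0,end angle=-90,radius=1] -- (-3,0) -- cycle;
\draw[thick] (-3,-1) -- (3,-1);
\draw[thick] (3,0) -- (1.5,0) arc[start angle=270,end angle=180,radius=1] -- (0.5,2);
\draw[thick] (-0.5,2) -- (-0.5,1) arc[start angle=0,end angle=-90,radius=1] -- (-3,0);
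\draw[dashed] (3,-1) -- (3,0);
\draw[dashed] (-3,-1) -- (-3,0);
\draw[dashed] (-0.5,2) -- (0.5,2);
\node at (3,-0.5) [right] {$m_{j+1}$};
\node at (-3,-0.5) [left] {$m_{j+1}$};
\node at (0,2) [above] {$m_j$};
\end{tikzpicture}
\end{center}

Its three arms are straight strips, labelled by their directions. No
tangent line to the upper right side has positive slope, and no tangent
line to the upper left side has negative slope. Identify $D_j$ with this
region by an embedding $\iota\colon D_j\to W_j$, as follows:
\begin{itemize}
\item the side of $D_j$ corresponding to $\infty$ goes to the bottom side;
\item the side corresponding to whichever of $w_j,w_{j+1}$ has positive
  slope goes to the upper right side;
\item the remaining side on $\partial\tilde P$ goes to the upper left side.
\end{itemize}
The horizontal arms then lead to $R_j$ and $R_{j+1}$, and the vertical arm
leads to the rectangle of the edge $(w_j,w_{j+1})$. On $D_j$, set
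\[\sigma=-\iota^*\det,\qquad
  F=\operatorname{graph}(d\iota)\oplus m_{j+1}
  \subset(TD_j\oplus W_j)\oplus W_{j+1}.\]
This is Lagrangian and involutive. Property (a) holds, where $k_j(z)$ is
the tangent line to $\iota(\partial\tilde P\cap D_j)$ and
$k_{j+1}(z)=m_{j+1}$.

Whether $\iota$ preserves orientation is determined by the cyclically
ordered configuration $(\infty,w_j,m_j,w_{j+1},m_{j+1})$, and is a locally
constant function of it. It is also invariant under $GL(2,\RR)$, because an
element of negative determinant reverses the orientations of both $\HH$ and
$W$. Modulo $GL(2,\RR)$, the space of such configurations is connected.
Hence all hexagons determine the same orientation of $\Sigma$.

{\bf Ends of rectangles.} Near the end of an arm there are coordinates
$(x,t)$, with $|x|\leq1$ and $t\leq0$, in which
$\iota=te+xf+\mathrm{const}$. Here $e$ spans the direction of the arm and
$\det(e,f)=1$, so $\sigma=dx\wedge dt$. Continue these coordinates and this
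form into the rectangle $t\geq0$, which we may take to be as long as we
like.

Let $b(t)$ decrease smoothly from the constant 1 to the constant 0. Keep
the summand $m_{j+1}\subset W_{j+1}$, and continue
$\operatorname{graph}(d\iota)$ as the span of
\begin{equation}\label{eq:taper}
  \partial_x+bf,\qquad e+b\,\partial_t+xbb'f.
\end{equation}
The symplectic product of these vector fields is $b+b\det(f,e)=0$, and
their Lie bracket is $(bb'-bb')f=0$. So they define a Lagrangian foliation.
It equals $\operatorname{graph}(d\iota)$ where $b\equiv1$, and it equals
$\RR\partial_x\oplus\RR e$ where $b\equiv0$. Along $x=\pm1$, property (a)
holds with $k_j=\RR(e\pm bb'f)$. By making $b'$ small, we keep this line as
close to $\RR e$ as we wish.

{\bf Middles of rectangles.} From each end of a rectangle we now arrive at
a foliation $\RR\partial_x\oplus k_0\oplus k_1$ with constant lines $k_i$.
We claim that, for each $i$, the two values of $k_i$ lie in the same
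component of the complement in $\PP(W)$ of the endpoints of the edge.
\begin{itemize}
\item For $R_j$, the two values are $m_j$ and $m_{j+1}$ for both $i$. They
  lie in $(w_j,\infty)$.
\item The edge $(w_j,w_{j+1})$ joins $\Delta_j$ to a triangle $\Delta'$ of
  the other parity, and is opposite the distinguished vertex in both. In
  $W_j$, the line coming from $\Delta_j$ is $m_j$. This is on the side of
  the edge which contains $\Delta'$. The line coming from $\Delta'$ is its
  constant line, which is on the same side as the distinguished vertex of
  $\Delta'$. So the sides agree. For $W_{j+1}$, exchange the two triangles.
\end{itemize}
Join the two values by a monotone path $k_i(t)$ in this component, constant
near its ends. The distribution $\RR\partial_x\oplus k_0(t)\oplus k_1(t)$
is Lagrangian. It is involutive, since it is tangent to the level sets of
$t$ and constant on each of them. This completes the construction and
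proves (a) and (d).

{\bf Properties (b) and (c).} Along a side of a hexagon, or along the middle
of a rectangle, which lies on $q$, the line $k_i$ traces an arc which avoids
$v_q$. The endpoints of this arc are translates of points $m_j$, so they
are not in the connected set $\overline{I_q}\ni v_q$. The arc is therefore
disjoint from $\overline{I_q}$. Along these parts of $p\cap(R_j\cup D_j)$,
the lines lie in $[m_j,m_{j+1}]\subset(w_j,a_p)$. Both conditions are open,
so they also hold at the six ends of the rectangles once $b'$ is small.
\end{proof}

\subsection{Gluing the pairs of pants}\label{sct:gluing}

Thicken each geodesic of the pants decomposition to a closed annulus
$S^1\times[0,1]$, which we call a {\em neck}, with coordinates
$(\theta,y)$. For a lift $q$ of its core, put
\[V^+=a_q\oplus a_q,\qquad V^-=v_q\oplus v_q.\]
These are the eigenspaces of $A_q$ on $V$. The eigenvalues have absolute
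values $e^{\kappa}$ and $e^{-\kappa}$ respectively, where $\kappa>0$.

\begin{Proposition}\label{prp:closed}
There are an area form on $\Sigma$ and an invariant Lagrangian foliation
$F_E$ of $E$ which equals $\RR\partial_\theta\oplus V^+$ over each neck.
Over the interior of each pair of pants, $F_E$ is the pullback of the
foliation of Proposition \ref{prp:pants} by a shear supported in a collar
of the boundary.
\end{Proposition}
\begin{proof}
Take coordinates $(\theta,y)\in\RR\times[0,y_1)$ on a lifted collar of a
boundary line $q=\{y=0\}$, in which $A_q$ acts by $\theta\mapsto\theta+1$.
By Proposition \ref{prp:pants}(a) and (b), after shrinking the collar, $F$
is transverse to $\RR\partial_\theta\oplus V^-$. Hence
$F\cap(T\tilde P\oplus V^-)$ projects to an $A_q$-invariant line field on
the collar which is transverse to $q$.

We choose the coordinates again, making $\theta$ constant along this line
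field and defining $y$ by integrating $\sigma$ along it. Then
$\sigma=\pm d\theta\wedge dy$, and $F$ is spanned by
\[\partial_y+B,\qquad w+\beta(w)\partial_\theta+Cw\quad(w\in V^+).\]
Here $B\in V^-$, $\beta\in(V^+)^*$ and $C\in\operatorname{Hom}(V^+,V^-)$
are functions of $(\theta,y)$. By equivariance, replacing $\theta$ by
$\theta+1$ multiplies $B$ and $\beta$ by $\pm e^{-\kappa}$, and multiplies
$C$ by $e^{-2\kappa}$. Thus $B,\beta,C$ and each of their derivatives are
$O(e^{-\kappa\theta})$ as $\theta\to+\infty$, uniformly for small $y$.

Choose a function $\psi$ on $(0,y_1)$ which equals $e^{1/y}$ near $0$ and
vanishes near $y_1$. The shear
\[\Phi(\theta,y)=(\theta+\psi(y),y)\]
preserves $\sigma$ and commutes with $A_q$. Acting trivially on $V$, it
lifts to a symplectomorphism over the interior of the collar. For small
$y>0$, the Lagrangian foliation $\Phi^*F$ is spanned by
\[\partial_\theta-\frac{1}{\psi'}\,(\partial_y+B\circ\Phi),\qquad
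  w+(\beta\circ\Phi)(w)\,\partial_\theta+(C\circ\Phi)w.\]
The function $1/\psi'=-y^2e^{-1/y}$ is flat along $y=0$. Every derivative
of $\psi$ is $O(\psi^2)$. So, for $\theta$ in a bounded set, every
derivative of $B\circ\Phi$, $\beta\circ\Phi$ or $C\circ\Phi$ is
$O(\psi^Ne^{-\kappa\psi})$ for some $N$. These functions are therefore flat
too, and $\Phi^*F$ extends smoothly across $y=0$ by
$\RR\partial_\theta\oplus V^+$.

Do this at every boundary component, and use the collar coordinates to
attach the necks. The two sides of a neck give the same subspace $V^+$,
since it depends only on the orientation of the geodesic. The area forms
extend over the necks because they induce the same orientation.
\end{proof}

\begin{Remark}
Hyperbolicity of the monodromy is what makes this extension smooth. The
shear introduces unbounded derivatives, and the exponential decay of
$B,\beta,C$ absorbs them.
\end{Remark}

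\subsection{Transverse Lagrangians}

Let $P_1,\dots,P_r$ be distinct pairs of pants and $N_0,\dots,N_r$ distinct
necks, with $P_s$ adjacent to $N_{s-1}$ and $N_s$. We make the choices of
Section \ref{sct:pants} so that:
\begin{itemize}
\item the distinguished boundary component of $P_s$ is the one on $N_{s-1}$;
\item the orientations of the cores of $N_{s-1}$ and $N_s$ either both agree
  or both disagree with the boundary orientation of $P_s$.
\end{itemize}
The second condition can be arranged by orienting the cores one after
another.

\begin{Proposition}\label{prp:arc}
There is an embedded arc $\gamma\subset\Sigma$ which crosses
$N_0,P_1,N_1,\dots,P_r,N_r$ in turn, transversely to the circles
$y=\mathrm{const}$ in the necks, with the following property. Over $\gamma$
there is a Lagrangian submanifold $Q_\gamma\cong\gamma\times T^2$ of $E$
which contains the zero-section over $\gamma$ and is transverse to $F_E$.
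\end{Proposition}
\begin{proof}
Take consecutive lifts $\tilde P_1,\dots,\tilde P_r$ as follows. Given
$\tilde P_s$ and the distinguished boundary line $p$ by which we enter it,
choose $j$ so that $w_j=v_q$, where $q$ lies over $N_s$. This is possible
because the $w_j$ alternate between the two other boundary components. We
leave $\tilde P_s$ through $q_s=q$. The gaps $I_{q_s}$ are nested, so a line
$l\in I_{q_r}$ lies in all of them. We will find $\gamma$ such that $F_E$ is
transverse to $T\gamma\oplus l\oplus l$ along a lift.

Fix $s$, and work first with the unsheared foliation $F$ on $\tilde P_s$.
The rectangle $R_j$ has one side on $p$ and one on $q$. By our choice of
orientations, $p$ and $q$ run along it in opposite directions. So $q$ runs
from $D_j$ towards $D_{j-1}$. It follows that $a_q<w_j$ and
$I_q=(a_q,w_j)$.

Consider the forward half-lines of $p$ and of $q$ which start in the middle
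portion of $R_j$. We have $l\neq k_i(z)$ on the first by Proposition
\ref{prp:pants}(c), and on the second by Proposition \ref{prp:pants}(b). So
$F$ is transverse to $\RR\partial_\theta\oplus l\oplus l$ along both.

This transversality is uniform. Indeed, translate the half-line of $p$ back
to a fundamental domain by powers of $A_p$. Since $l\neq a_p$, the lines
$A_p^{-n}l$ converge to $v_p$, and $k_i$ never takes the value $v_p$ on
$p$. Hence the translated pairs $(k_i,A_p^{-n}l)$ stay in a compact set of
pairs of distinct lines. The same argument applies to $q$. Therefore there
is an $\epsilon>0$ such that transversality persists for any curve which
lies over either half-line and satisfies $y\leq\epsilon$ and
$|dy/d\theta|\leq\epsilon$.

In each of the two collars, take a tail
\[\theta=c+\psi(y),\qquad 0<y\leq y_0.\]
If $y_0$ is small, it satisfies these bounds. Choose each constant $c$ so
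that the tail ends in the middle portion of $R_j$, where $\theta$ is a
function of $t$. Travelling backwards along $p$ and forwards along $q$
moves $t$ in the same direction. So, after placing the two ends in the
appropriate order, we can join the tails by a path across $R_j$ which stays
outside the collars $\{y<y_0\}$ and on which $dt\neq0$. By Proposition
\ref{prp:pants}(b) and (d), transversality holds along this path as well.
The resulting open arc projects to an embedded arc in $P_s$.

Now apply $\Phi^{-1}$. The tails become segments $\theta=c$, which extend
smoothly to the boundary. Continue and join these arcs across the necks by
curves transverse to $\partial_\theta$. Over the necks,
$F_E=\RR\partial_\theta\oplus V^+$ is transverse to
$T\gamma\oplus l\oplus l$, because $l$ is not the forward endpoint of any
line that we cross.

Finally, $\gamma$ is compact. By Remark \ref{rmk:rational}, we can replace
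$l\oplus l$ by a nearby rational Lagrangian subspace $U\subset V$ without
losing transversality. Take $Q_\gamma=\gamma\times U/(U\cap\Lambda)$.
\end{proof}

\section{The example}\label{sct:example}

\subsection{Two functions on the surface}

Since $\Sigma$ has genus at least 4, it contains a five-holed sphere whose
complement $Z$ is connected. Choose the pants decomposition so that this
five-holed sphere is a chain of three pairs of pants $P_1,P_2,P_3$. The
seven necks adjacent to them are listed in the table below. We regard all
other necks as parts of $Z$.

Apply Proposition \ref{prp:arc} to $N_0,P_1,N_1,P_2,N_2,P_3,N_3$. This fixes
$F_E$ and gives an arc $\gamma$. Cut $\gamma$ at a point $s_*$ in the
interior of $P_2$ into two halves $\gamma_1$ and $\gamma_2$, where
$\gamma_1$ crosses $N_0$. Let $\delta$ be a smooth embedded arc which
follows $\gamma_1$ as far as $s_*$, then leaves $\gamma$ for good and
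crosses $N_4$ transversely to its circles. The union $Y=\gamma\cup\delta$
is a tree.

Let $h\colon\Sigma\to\RR/6\ZZ$ be a smooth function which equals $0$ on
$P_1\cup P_3$, equals $2$ on $P_2$, and equals $4$ on $Z$. On each of the
seven necks, we take $h$ to be a function of $y$, with nonzero derivative
in the interior, which increases through the indicated range.

\begin{center}
\begin{tabular}{c|ccccccc}
neck & $N_0$ & $N_1$ & $N_2$ & $N_3$ & $N_4$ & $N_5$ & $N_6$\\\hline
from & $P_1$ & $P_1$ & $P_3$ & $P_3$ & $P_2$ & $Z$ & $Z$\\
to & $Z$ & $P_2$ & $P_2$ & $Z$ & $Z$ & $P_1$ & $P_3$\\
range of $h$ & $[0,4]$ & $[0,2]$ & $[0,2]$ & $[0,4]$ & $[2,4]$ & $[4,6]$ & $[4,6]$\\
weight $d$ & 1 & 1 & 1 & 1 & 2 & 2 & 2
\end{tabular}
\end{center}

By Proposition \ref{prp:closed}, the pullback of $h$ to $E$ is constant on
the leaves of $F_E$. On $Y$ we regard $h$ as taking values in $[0,4]$.
Along $\gamma$ it moves monotonically between the successive values
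$4,0,2,0,4$, and along $\delta$ between $4,0,2,4$.

\begin{lem}\label{lma:g}
There is a smooth function $g\colon\Sigma\to\RR/\ZZ$ which vanishes on $Y$
and satisfies $\{g,h\}>0$ in the interiors of $N_0,\dots,N_6$. Elsewhere,
$\{g,h\}=0$.
\end{lem}
\begin{proof}
On each of the seven necks, set $g=\pm d\cdot(\theta-\theta_0(y))$, where
$d$ is the weight. If $Y$ meets the neck, we take $\theta=\theta_0(y)$ to
be the curve along which it does so. We choose the sign so that
$\{g,h\}>0$.

For each of $P_1,P_2,P_3,Z$, the weights of the incoming necks have the
same sum as those of the outgoing necks. So $g$ has total degree zero on
the oriented boundary of each of these pieces. The tree $Y$ meets $P_1$ and
$P_3$ in arcs joining different boundary components. It meets $P_2$ in a
tripod joining all three, and it misses the interior of $Z$. So it does not
disconnect any piece, and the total degree is the only obstruction to
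extending $g$ with $g|_Y=0$. The last claim holds because $dh=0$ outside
the interiors of the seven necks.
\end{proof}

\subsection{A sphere and a torus}

On $\Sigma^3$, define
\[G=g(x_1)+g(x_2)+g(x_3),\qquad H=h(x_1)+h(x_2)+2h(x_3),\]
and let $B=\{G=0,\ H=3\}\subset\Sigma^3$. Outside the interiors of the seven
necks, $h$ takes even values. This gives the following key property:
\begin{equation}\label{eq:odd}
\text{if $H(x)=3$, then some $x_i$ lies in the interior of one of }
N_0,\dots,N_6.
\end{equation}
On $Y^3$ we have $G=0$, and $H$ lifts to the real-valued function
$f=h(x_1)+h(x_2)+2h(x_3)$. Thus $B$ contains
\[S=\{f=3\}\cap(\delta\times\delta\times\gamma_1),\qquad
  T=\{f=3\}\cap(\gamma\times\gamma\times\gamma_1).\]

\begin{lem}\label{lma:surfaces}
The set $S$ is a smoothly embedded 2-sphere and $T$ is a smoothly embedded
2-torus. Their intersection contains a circle $C$ which does not separate
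$T$.
\end{lem}
\begin{proof}
By \eqref{eq:odd}, the value 3 is regular for $f$ on each of the two boxes.
Moreover $f\geq4$ on their boundaries. So $S$ and $T$ are closed orientable
surfaces.

Along each of $\delta,\gamma_1,\gamma_2$, the function $h$ is first
nonincreasing and then nondecreasing, with minimum $0$. Parametrise each of
these arcs by a coordinate $s$ which vanishes at a point where $h=0$. Then
$sh'(s)\geq0$, with strict inequality in the interior of a neck. So, on any
product of three of these arcs, $f$ is nondecreasing along rays from the
origin. By \eqref{eq:odd}, its radial derivative is positive on $\{f=3\}$.
Radial projection therefore identifies $\{f=3\}$ with the part of the
boundary of the box where $f\geq3$. For $S$, this is the whole boundary.

Now cut $T$ into its four pieces in the boxes
$\gamma_i\times\gamma_j\times\gamma_1$. On the boundary of such a box, the
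set $\{f\leq3\}$ has two components. One is
\[\{x_1=s_*,\ h(x_2)+2h(x_3)\leq1\},\]
and the other is obtained by exchanging $x_1$ and $x_2$. By the same radial
argument, each is a disc in the interior of a face. So each piece of $T$ is
an annulus. The four annuli are glued cyclically, so $T$ is a torus and
none of the gluing circles separates it. The gluing circle
\[C=\{x_1=s_*,\ x_2,x_3\in\gamma_1,\ h(x_2)+2h(x_3)=1\}\]
lies in $S$, since $\gamma_1\subset\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

{\bf The foliated manifold.} Give $E^3$ the product symplectic form and the
product foliation $F_E\times F_E\times F_E$, and pull back $G$ and $H$ to
it. The function $H$ is constant on leaves. The form $\sigma+\Omega$ is
locally a product, so
\[\{G,H\}=\{g,h\}(x_1)+\{g,h\}(x_2)+2\{g,h\}(x_3).\]
By Lemma \ref{lma:g} and \eqref{eq:odd}, this is positive wherever $H=3$.

By Lemma \ref{lma:slice}, the preimage of $B$ in $E^3$ is a closed
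symplectic 16-manifold with a Lagrangian foliation $F_M$. Write $\omega_0$
for its symplectic form, and embed $B$ in it by the zero-section. Let $M$
be the component which contains the connected set $S\cup T$. The form
$\omega_0$ vanishes on $S$, since $S$ lies in a product of arcs.

{\bf The area of the sphere.} Write $h_i=h(x_i)$, using the real values in
the table. Let $O\subset M$ be the open set where $x_1$ lies in the interior
of $N_4$, both $x_2$ and $x_3$ lie in the interior of $N_0$, and
$h_1+h_2+2h_3=3$ in $\RR$. The map $(h_1,h_2)$ is a proper map from $O$ to
the open triangle
\[\Theta=\{h_1>2,\ h_2>0,\ h_1+h_2<3\}.\]
It restricts to a diffeomorphism $S\cap O\to\Theta$, because $\delta$
crosses $N_4$ and $N_0$ once each, and $\gamma_1$ crosses $N_0$ once.

Choose a compactly supported function $\chi$ on $\Theta$ with integral 1.
The 2-form
\[\eta=\chi(h_1,h_2)\,dh_1\wedge dh_2\]
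extends by zero to a closed form on $M$. It vanishes on $F_M$, because
$h_1$ and $h_2$ are constant on leaves. For small $\epsilon>0$, the form
$\omega=\omega_0+\epsilon\eta$ is therefore symplectic, and $F_M$ is still
Lagrangian. We have $\int_S\omega=\pm\epsilon$, which proves (a).

{\bf The torus leaves.} Let $Q$ be the part of
$Q_\gamma\times Q_\gamma\times Q_\gamma$ which lies over $T$. Then
$Q\cong T\times T^6$ is an embedded 8-torus in $M$.

The product $Q_\gamma\times Q_\gamma\times Q_\gamma$ is Lagrangian in $E^3$
and transverse to the product foliation. So $Q$ is $\omega_0$-Lagrangian
and $TQ\cap F_M=0$. Since $\gamma$ misses $N_4$, the torus $Q$ is disjoint
from the support of $\eta$, and so it is also $\omega$-Lagrangian.

By Lemma \ref{lma:surfaces}, the circle $C$ is nontrivial in $\pi_1(Q)$. It
is trivial in $\pi_1(M)$, because it lies on $S$. Apply Lemma
\ref{lma:turb} to $Q$. This changes the foliation but not $(M,\omega)$, and
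it produces an open set of torus leaves isotopic to $Q$. This proves (b)
for $n=8$.

For larger $n$, take the product with $n-8$ copies of a 2-torus foliated by
circles. \qed

\begin{Remark}
The half of $S$ on which $x_1\in\gamma_1$ is a disc of zero area with
boundary $C$. In the coordinates of Lemma \ref{lma:turb}, the leaf
$T^8\times\{p\}$ therefore bounds a disc of area $\pm\langle p,[C]\rangle$.
So the compact leaves bound smooth discs of arbitrarily small positive
area.
\end{Remark}

\begin{Remark}
The 16-manifold $M$ is a $T^{12}$-bundle with a section over a closed
4-manifold, so $\pi_1(M)$ contains $\ZZ^{12}$. A simply connected example
would need a way to kill the loops in these fibres without destroying the
foliation. We do not know how to do this.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Abouzaid} M.~Abouzaid, The family Floer functor is faithful,
{\em J. Eur. Math. Soc.} 19 (2017), 2139--2217.

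\bibitem{BB} M.~Bestvina and N.~Brady, Morse theory and finiteness
properties of groups, {\em Invent. Math.} 129 (1997), 445--470.

\bibitem{DPS} A.~Dimca, \c{S}.~Papadima and A.~I.~Suciu, Non-finiteness
properties of fundamental groups of smooth projective varieties,
{\em J. Reine Angew. Math.} 629 (2009), 89--105.

\bibitem{Duistermaat} J.~J.~Duistermaat, On global action-angle
coordinates, {\em Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem{Gompf} R.~E.~Gompf, A new construction of symplectic manifolds,
{\em Ann. of Math.} 142 (1995), 527--595.

\bibitem{Hamilton} M.~J.~D.~Hamilton, Bi-Lagrangian structures on
nilmanifolds, {\em J. Geom. Phys.} 140 (2019).

\bibitem{HK} M.~J.~D.~Hamilton and D.~Kotschick, Lagrangian foliations and
Anosov symplectomorphisms on K\"ahler manifolds, {\em Ergodic Theory
Dynam. Systems} 41 (2021).

\bibitem{HKbook} M.~J.~D.~Hamilton and D.~Kotschick, {\em K\"unneth
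Geometry: Symplectic Manifolds and their Lagrangian Foliations}, London
Mathematical Society Student Texts, Cambridge University Press.

\bibitem{Katok} S.~Katok, {\em Fuchsian Groups}, University of Chicago
Press, 1992.

\bibitem{Kuga} M.~Kuga, {\em Fiber Varieties over a Symmetric Space whose
Fibers are Abelian Varieties}, lecture notes, University of Chicago, 1964.

\bibitem{Novikov} S.~P.~Novikov, The topology of foliations, {\em Trudy
Moskov. Mat. Obshch.} 14 (1965), 248--278.

\bibitem{Podesta} F.~Podest\`a, Lagrangian foliations on compact K\"ahler
manifolds, arXiv:2609.01142.

\bibitem{Stallings} J.~Stallings, A finitely presented group whose
3-dimensional integral homology is not finitely generated, {\em Amer. J.
Math.} 85 (1963), 541--543.

\bibitem{Thurston} W.~P.~Thurston, {\em The Geometry and Topology of
Three-Manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Venugopalan} S.~Venugopalan, Novikov's theorem in higher
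dimensions?, arXiv:1907.05876.

\bibitem{Weinstein} A.~Weinstein, Symplectic manifolds and their Lagrangian
submanifolds, {\em Adv. Math.} 6 (1971), 329--346.

\bibitem{Wu} J.~Wu, Aspherical symplectic manifolds with positive first
Chern degree, arXiv:2610.34998.

\end{thebibliography}
\end{document}
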